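\documentclass{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sym}{\operatorname{sym}}

\begin{document}

\title{Linear relations among two-loop modular graph forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all linear relations among the absolutely convergent two-loop modular graph forms of given weights. They are generated by identities between the summands, permutations of the edges, and one elementary family coming from sums that factorize. We obtain a basis in every weight. In particular we find the dimension of the space of odd two-loop modular graph functions, for which D'Hoker and Kaidi gave a lower bound and proved equality up to weight $11$. We also describe the linear relations among the mixed Fourier coefficients of two-loop forms in terms of even and odd period polynomials for ${\rm SL}_2(\Z)$.
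\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\tau$ be a point of the upper half plane, $y={\rm Im}\,\tau$, and $\Lambda'=(\Z\tau+\Z)\setminus\{0\}$. Two-loop modular graph forms are the lattice sums
\begin{equation}\label{eq:def}
C\begin{bmatrix}a_1&a_2&a_3\\ b_1&b_2&b_3\end{bmatrix}\coloneqq
\sum_{\substack{p_1,p_2,p_3\in\Lambda'\\ p_1+p_2+p_3=0}}\ \prod_{i=1}^3\frac{1}{p_i^{a_i}\bar p_i^{b_i}}
\end{equation}
with nonnegative integer exponents. The numbers $a=\sum a_i$ and $b=\sum b_i$ are the weights. We leave out the customary factor $(y/\pi)^{(a+b)/2}$, which does not affect relations in fixed weights. Throughout the paper
\[
a,b\geq1,\qquad a+b\geq6,\qquad a+b:\text{ even}.
\]
The sum converges absolutely if $a_i+b_i\leq a+b-3$ for all $i$, and in this case we call its summand a convergent monomial. Let $\cM_{a,b}$ be the $\C$-span of the convergent sums of weights $(a,b)$. The one-loop forms are
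\[
e_{\alpha,\beta}\coloneqq\sum_{p\in\Lambda'}p^{-\alpha}\bar p^{-\beta}\qquad(\alpha,\beta\geq0,\ \alpha+\beta\geq3),
\]
and they vanish when $\alpha+\beta$ is odd.

Modular graph forms occur in the low energy expansion of genus one string amplitudes \cite{DGV,DGGV,DG}. They are elliptic analogues of single-valued multiple zeta values \cite{Brown}, and the two-loop forms play the part of the double zeta values. For double zeta values one expects all linear relations to follow from a short list of elementary ones, and period polynomials govern the resulting structure \cite{GKZ}. The purpose of this paper is to prove statements of this kind for the functions (\ref{eq:def}), in all weights and unconditionally.

\subsection{Known relations and known dimensions}

The sum (\ref{eq:def}) is unchanged by a permutation of the columns. Moreover, the equation $p_1+p_2+p_3=0$ produces linear identities between the summands, known as momentum conservation. We use two further formulas. Put
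\[
\Theta_{a,b}\coloneqq C\begin{bmatrix}1&2&a-3\\0&0&b\end{bmatrix}\ \ (a\geq3),\qquad
\Theta'_{a,b}\coloneqq C\begin{bmatrix}0&0&a\\1&2&b-3\end{bmatrix}\ \ (b\geq3).
\]

\begin{thm}[\cite{DG}, D'Hoker--Green]\label{thm:DG}
If $a_1+b_1\geq3$ and $a_2+b_2\geq3$, then
\begin{equation}\label{eq:factor}
C\begin{bmatrix}a_1&a_2&0\\ b_1&b_2&0\end{bmatrix}=e_{a_1,b_1}e_{a_2,b_2}-(-1)^{a_2+b_2}e_{a,b}.
\end{equation}
Furthermore, with $G_2=\pi^2/3-8\pi^2\sum_{M\geq1}\sigma_1(M)e^{2\pi iM\tau}$, we have
\begin{equation}\label{eq:hsr}
\Theta_{a,b}=3e_{a,b}-\Bigl(G_2-\frac{\pi}{y}\Bigr)e_{a-2,b}-\frac{\pi}{y}e_{a-1,b-1}.
\end{equation}
\end{thm}

Formula (\ref{eq:hsr}) is the simplest case of holomorphic subgraph reduction. Its complex conjugate evaluates $\Theta'_{b,a}$.

Much less is known about the absence of further relations. The Laplace equations of the sums with $a_i=b_i$ were studied in \cite{DGV}. Bases for modular graph forms with $a+b\leq12$ are given in \cite{Gerken}; see also \cite{GKS}. For $a=b=w$, the involution $\tau\mapsto-\bar\tau$ exchanges the two rows of (\ref{eq:def}) and splits $\cM_{w,w}$ into an even and an odd part. D'Hoker and Kaidi \cite{DK} showed that the odd two-loop functions are cuspidal, gave a lower bound for their number, and showed that the bound is attained for $w\leq11$. They left the dimension for general $w$ open.

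Dorigoni, Kleinschmidt and Schlotterer \cite{DKS1,DKS2} compared modular graph functions with the solutions of Laplace equations whose sources are products of Eisenstein series. They found a discrepancy at the eigenvalues $s(s-1)$ for which there are cusp forms of weight $2s$, and related it to Pollack's relations \cite{Pollack} through conjectural representations of Tsunogai's derivations. This is the closest earlier work to our second main theorem.

\subsection{The first main theorem: all linear relations}

We regard $p_i$ and $\bar p_i$ as independent variables, subject only to $\sum p_i=\sum\bar p_i=0$. Let $\cX_{a,b}$ be the space of rational functions spanned by the convergent monomials of weights $(a,b)$. Thus momentum conservation is built into $\cX_{a,b}$. Summation over the lattice is a surjection $S:\cX_{a,b}\to\cM_{a,b}$.

A monomial is called factorized if $a_i=b_i=0$ for some $i$. It is called even or odd according to the common parity of the other two numbers $a_j+b_j$. By (\ref{eq:factor}), every odd convergent factorized monomial has the sum $e_{a,b}$. Let $\cN_{a,b}\subset\cX_{a,b}$ be spanned by
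\begin{itemize}
\item the differences $f-\gamma f$ with $f\in\cX_{a,b}$ and $\gamma\in\fS_3$, and
\item the differences of two odd convergent factorized monomials.
\end{itemize}

To describe a basis, put $\omega_{ij}=1/(p_ip_j)$, $\bar\omega_{ij}=1/(\bar p_i\bar p_j)$, and
\[
K\coloneqq\omega_{12}\bar\omega_{23}-\omega_{23}\bar\omega_{12}=\frac{p_3\bar p_1-p_1\bar p_3}{p_1p_2p_3\bar p_1\bar p_2\bar p_3}.
\]
This function is alternating under $\fS_3$. Let $D_{a,b}$ be the space of differential operators with constant coefficients which are homogeneous of order $a-2$ in $p$ and of order $b-2$ in $\bar p$. It is zero if $a=1$ or $b=1$. Let $D_{a,b}^{\rm alt}$ be its alternating part. We will see that $\varphi K\in\cX_{a,b}$ for all $\varphi\in D_{a,b}$, and we put $Z_\varphi\coloneqq S(\varphi K)$.

\begin{thm}\label{thm:first}
The sequence
\[
0\to\cN_{a,b}\to\cX_{a,b}\xrightarrow{S}\cM_{a,b}\to0
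\]
is exact. The following functions form a basis of $\cM_{a,b}$:
\begin{enumerate}
\item $e_{a,b}$;
\item the products $e_Ie_J$, where $\{I,J\}$ runs over the unordered pairs of elements of $\Z_{\geq0}^2$ such that $I+J=(a,b)$ and the entries of each of $I$ and $J$ have an even sum $\geq4$;
\item $\Theta_{a,b}$ if $a\geq3$, and $\Theta'_{a,b}$ if $b\geq3$;
\item the functions $Z_\varphi$, where $\varphi$ runs over a basis of $D_{a,b}^{\rm alt}$.
\end{enumerate}
The number of functions in {\rm(4)} is
\begin{equation}\label{eq:z}
\frac16\left((a-1)(b-1)-\frac32\bigl(1+(-1)^a\bigr)+2\left(\frac{a-1}{3}\right)\left(\frac{b-1}{3}\right)\right),
\end{equation}
where the last two factors are Legendre symbols.
\end{thm}

Let $\fA_w$ be the odd part of $\cM_{w,w}$. The functions studied in \cite{DK} are
\[
C_{u,v;w}\coloneqq C\begin{bmatrix}u&0&w-u\\0&v&w-v\end{bmatrix}\qquad(1\leq u,v\leq w-1,\ u+v\geq3).
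\]
Let $\fA'_w\subset\fA_w$ be spanned by the odd parts of these functions and of the products in (2).

\begin{cor}\label{cor:odd}
Let $w\geq3$ and $\mu=\lfloor(w-1)/2\rfloor$. Then $\fA_w=\fA'_w\oplus\C(\Theta_{w,w}-\Theta'_{w,w})$, and
\[
\dim\fA_w=\frac{\mu(\mu+1)}{2}+\left\lfloor\frac{(w-2)^2+6}{12}\right\rfloor .
\]
\end{cor}

Table \ref{table} gives the first values. The space $\fA'_w$ vanishes for $w\leq4$, in agreement with \cite{DK}. The one additional function in $\fA_w$ involves the non-holomorphic Eisenstein series of weight two.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|}
\hline
$w$&3&4&5&6&7&8&9&10&11&12\\ \hline\hline
$\dim\cM_{w,w}$&4&7&11&16&21&28&35&43&52&62\\ \hline
$\dim\fA_w$&1&1&4&4&8&9&14&15&22&23\\ \hline
$\dim\fA'_w$&0&0&3&3&7&8&13&14&21&22\\ \hline
\end{tabular}
\medskip
\caption{Dimensions given by Theorem \ref{thm:first} and Corollary \ref{cor:odd}}\label{table}
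\end{table}

\subsection{The second main theorem: period polynomials and mixed Fourier coefficients}

Put $q=e^{2\pi i\tau}$. A one-loop form $e_I$ is the sum of a Laurent polynomial in $y$, a series $h_I$ in positive powers of $q$, and a series $\bar h_I$ in positive powers of $\bar q$. The mixed part of $F\in\cM_{a,b}$ consists of the terms $q^M\bar q^{M'}$ with $M,M'\geq1$; Section \ref{sec:prelim} gives precise definitions. We will show that it can be written uniquely as
\[
\sum_{I+J=(a,b)}c_F(I,J)\,h_I\bar h_J
\]
with complex constants $c_F(I,J)$, the sum being over the nonzero products.

Let $\cP_{a,b}$ be the space of polynomials of bidegree $(a-2,b-2)$ in $(x_1,x_2)$ and $(z_1,z_2)$. We put $x_3=-x_1-x_2$, $z_3=-z_1-z_2$ and $\xi_i=(x_i,z_i)$. Let $\cP^{\rm ev}_{a,b}$ be the subspace of the polynomials $g$ with $g(-\xi_1,\xi_2)=g(\xi_1,\xi_2)$. It has the basis
\[
g_{I,J}\coloneqq x_1^{\alpha-1}z_1^{\beta-1}x_2^{\alpha'-1}z_2^{\beta'-1},\qquad I=(\alpha,\beta),\ J=(\alpha',\beta'),
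\]
where all entries are positive, $\alpha+\beta$ is even, and $I+J=(a,b)$. Define $\lambda:\cP^{\rm ev}_{a,b}\to\cM_{a,b}^\vee$ by $\lambda(g_{I,J})(F)=c_F(I,J)$. Put $g_0=x_1^{a-2}z_1^{b-2}+x_2^{a-2}z_2^{b-2}$, and let $W_{a,b}$ be the space of all $g\in\cP^{\rm ev}_{a,b}$ such that
\[
g(\xi_1,\xi_2)+g(\xi_2,\xi_1)=0,\qquad g(\xi_1,\xi_2)+g(\xi_2,\xi_3)+g(\xi_3,\xi_1)=0 .
\]
We write $W_n^+$ and $W_n^-$ for the usual spaces of even and odd period polynomials of degree $n$. By the Eichler--Shimura theorem (see \cite{KZ}), their dimensions are $\dim M_{n+2}({\rm SL}_2(\Z))$ and $\dim S_{n+2}({\rm SL}_2(\Z))$, respectively.

\begin{thm}\label{thm:second}
Let $a,b\geq2$. The sequence
\[
0\to W_{a,b}\oplus\C g_0\to\cP^{\rm ev}_{a,b}\xrightarrow{\lambda}\cM_{a,b}^\vee
\]
is exact, and
\[
W_{a,b}\simeq\bigoplus_{\substack{0\leq j\leq\min(a,b)-2\\ j:\,{\rm even}}}W^+_{a+b-4-2j}\ \oplus\bigoplus_{\substack{0\leq j\leq\min(a,b)-2\\ j:\,{\rm odd}}}W^-_{a+b-4-2j}.
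\]
\end{thm}

\begin{example}
Let $(a,b)=(12,2)$, and abbreviate $c_F((\alpha,1),(\alpha',1))$ to $c_{\alpha,\alpha'}$. The polynomial $x_1^2x_2^2(x_2^2-x_1^2)^3\in W_{10}^+$ shows that every two-loop form of these weights satisfies
\[
c_{3,9}-3c_{5,7}+3c_{7,5}-c_{9,3}=0.
\]
\end{example}

\subsection{Contents of the paper}

Section \ref{sec:prelim} collects facts about the summands and about one-loop forms, and defines the mixed part. In Section \ref{sec:span} we reduce every two-loop form to the functions listed in Theorem \ref{thm:first}. In Section \ref{sec:mixed} we compute the mixed part of $Z_\varphi$. Section \ref{sec:vanish} treats the case where this mixed part vanishes. The main theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:remarks} contains some remarks.

\section{Some preliminaries}\label{sec:prelim}

\subsection{The summands}

Let $R_a$ be the span of the monomials of degree $a$ in $p_1^{-1},p_2^{-1},p_3^{-1}$. Let $R_a^1$ be spanned by the three powers $p_i^{-a}$, and $R_a^2$ by all the other monomials. We define $\bar R_b$, $\bar R_b^1$ and $\bar R_b^2$ in the same way. The basic identity is
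\begin{equation}\label{eq:pf}
\frac1{p_1p_2}=-\frac1{p_3}\Bigl(\frac1{p_1}+\frac1{p_2}\Bigr),\qquad\text{that is,}\quad\omega_{12}+\omega_{23}+\omega_{31}=0.
\end{equation}
We identify $D_{a,b}$ with the dual of $\cP_{a,b}$. The pairing $\langle\varphi,g\rangle$ is obtained by applying $\varphi$ to $g$ in the variables $(x,z)$ and evaluating at zero. It makes sense for any power series $g$, and $(\varphi f)(p,\bar p)=\langle\varphi,f(p+x,\bar p+z)\rangle$.

\begin{lem}\label{lem:decomp}
Let $a,b\geq2$. Every $f\in R_a^2\otimes\bar R_b^2$ can be written uniquely as
\[
f=\varphi_{12}(\omega_{12}\bar\omega_{12})+\varphi_{23}(\omega_{23}\bar\omega_{23})+\varphi_{31}(\omega_{31}\bar\omega_{31})+\varphi K
\]
with operators in $D_{a,b}$. The first three terms are linear combinations of factorized monomials.
\end{lem}

\begin{proof}
By repeated use of (\ref{eq:pf}), the space $R_a^2$ is spanned by the functions $p_1^{-k}p_3^{k-a}$ and $p_2^{-k}p_3^{k-a}$ with $1\leq k\leq a-1$. They are linearly independent by the uniqueness of partial fractions in $p_1$ for fixed $p_3$. Up to nonzero constants, they are the derivatives of order $a-2$ of $\omega_{13}$ and $\omega_{23}$. Hence differentiation gives an isomorphism $D_{a,b}\otimes R_2^2\otimes\bar R_2^2\simeq R_a^2\otimes\bar R_b^2$.

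The space $R_2^2$ has dimension two. In $R_2^2\otimes\bar R_2^2$, the three products $\omega_{ij}\bar\omega_{ij}$ form a basis of the symmetric tensors, and $K$ spans the antisymmetric tensors. Finally, a derivative of $\omega_{ij}\bar\omega_{ij}$ involves only the indices $i$ and $j$.
\end{proof}

This splitting is the rank two form of the decomposition of the tensor square of the Steinberg module into products and indecomposables that is used in \cite{CRR}.

For $f\in R_a^2\otimes\bar R_b^2$ and $i\in\Z/3\Z$, define a constant $\rho_i(f)$ by
\[
\bigl(p_i^{a-1}\bar p_i^{b-1}f\bigr)\big|_{p_i=\bar p_i=0}=\frac{\rho_i(f)}{p_{i+1}\bar p_{i+1}}.
\]
The pole of highest order in a derivative arises only when every differentiation falls on the polar factor. Therefore
\begin{equation}\label{eq:rho}
\rho_i(\varphi f)=\langle\varphi,x_i^{a-2}z_i^{b-2}\rangle\,\rho_i(f)\qquad(\varphi\in D_{a,b},\ f\in R_2^2\otimes\bar R_2^2).
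\end{equation}

\begin{lem}\label{lem:conv}
Let $a,b\geq2$. The convergent monomials in $R_a^2\otimes\bar R_b^2$ span the common kernel of $\rho_1,\rho_2,\rho_3$. In particular, $\varphi K\in\cX_{a,b}$ for every $\varphi\in D_{a,b}$.
\end{lem}

\begin{proof}
A monomial in this space is convergent unless $(a_i,b_i)=(a-1,b-1)$ for some $i$. Hence each $\rho_i$ vanishes on the convergent monomials. For $\{i,j,k\}=\{1,2,3\}$ we have
\[
p_i^{1-a}(p_j^{-1}+p_k^{-1})=-p_i^{2-a}p_j^{-1}p_k^{-1},
\]
and similarly for $\bar p$. It follows that, modulo convergent monomials, the space is spanned by
\[
f_i\coloneqq p_i^{1-a}\bar p_i^{1-b}p_{i+1}^{-1}\bar p_{i+1}^{-1}\qquad(i=1,2,3).
\]
Since $a+b\geq6$, we have $\rho_i(f_i)=1$ and $\rho_i(f_j)=0$ for $j\neq i$. This proves the first assertion. The numerator of $K$ vanishes when $p_i=\bar p_i=0$, so $\rho_i(K)=0$. The second assertion now follows from (\ref{eq:rho}).
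\end{proof}

\subsection{Fourier expansions of one-loop forms}

From now on we let $\bar\tau$ vary in the lower half plane independently of $\tau$, and write
\[
p=m\tau+n,\quad\bar p=m\bar\tau+n,\quad\bar q=e^{-2\pi i\bar\tau},\quad\delta=\tau-\bar\tau.
\]
All our lattice sums converge locally uniformly and are holomorphic in $(\tau,\bar\tau)$. An identity that holds for complex conjugate values, where $\delta=2iy$, therefore holds in general.

Put $c(u)=\pi\cot\pi u$. For non-real $u$ put $c^\circ(u)=c(u)+\pi i\sgn({\rm Im}\,u)$. This is an odd function, equal to $-2\pi i\sum_{k\geq1}e^{2\pi iku}$ on the upper half plane. Define
\[
H(x,z)\coloneqq-\sum_{m\neq0}\frac{c^\circ(m\tau+x)}{m\delta+x-z},\qquad
\bar H(x,z)\coloneqq\sum_{m\neq0}\frac{c^\circ(m\bar\tau+z)}{m\delta+x-z}.
\]
Both are even in $(x,z)$. For $\alpha,\beta\geq1$ with $\alpha+\beta$ even, let $h_{\alpha,\beta}$ and $\bar h_{\alpha,\beta}$ be their coefficients of $x^{\alpha-1}z^{\beta-1}$. Expanding, we find
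\begin{equation}\label{eq:h}
\begin{split}
h_{\alpha,\beta}&=\sum_{M\geq1}\sigma_{\alpha+\beta-1}(M)L_{\alpha,\beta}(M\delta)q^M,\\
\bar h_{\alpha,\beta}&=\sum_{M\geq1}\sigma_{\alpha+\beta-1}(M)L_{\beta,\alpha}(M\delta)\bar q^M,
\end{split}
\end{equation}
where
\[
L_{\alpha,\beta}(t)=4\pi i\sum_{j=0}^{\alpha-1}(-1)^j\binom{\beta-1+j}{j}\frac{(2\pi i)^{\alpha-1-j}}{(\alpha-1-j)!}\,t^{-\beta-j}.
\]
We use (\ref{eq:h}) also when one index is zero, with $L_{\alpha,0}=2(2\pi i)^\alpha/(\alpha-1)!$ and $L_{0,\beta}=0$. Then $G_2=\pi^2/3+h_{2,0}$. For even $\alpha+\beta\geq4$ there are constants $\kappa,\kappa'$ such that
\begin{equation}\label{eq:oneloop}
e_{\alpha,\beta}=\kappa+\kappa'\delta^{1-\alpha-\beta}+h_{\alpha,\beta}+\bar h_{\alpha,\beta}.
\end{equation}
If one index is zero, this is the expansion of a holomorphic Eisenstein series or of its conjugate. Otherwise it follows by taking Taylor coefficients in
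\[
\sum_{n\in\Z}\frac1{(n+u)(n+v)}=\frac{c(v)-c(u)}{u-v},\qquad u=m\tau+x,\quad v=m\bar\tau+z,
\]
and summing over $m\neq0$. The terms with $m=0$ contribute $\kappa$.

\begin{lem}\label{lem:indep}
The products $h_{\alpha,\beta}\bar h_{\alpha',\beta'}$, where $\alpha,\beta'\geq1$, $\alpha',\beta\geq0$, and $\alpha+\beta$ and $\alpha'+\beta'$ are even, are linearly independent as formal series in $q$ and $\bar q$.
\end{lem}

\begin{proof}
Fix a value $\delta\neq0$. It suffices to show that the sequences
\[
M\mapsto\sigma_{\alpha+\beta-1}(M)L_{\alpha,\beta}(M\delta)\qquad(\alpha\geq1)
\]
are linearly independent. The highest power of $t$ in $L_{\alpha,\beta}$ is $t^{-\beta}$, so these Laurent polynomials are independent when $\alpha+\beta$ is fixed. It remains to show that the sequences $\sigma_\nu(M)M^j$ with $\nu\geq1$ and $j\in\Z$ are independent.

At a product $M=\ell\ell'$ of distinct primes, such a sequence takes the value $(\ell\ell')^j(1+\ell^\nu)(1+\ell'^\nu)$. A linear relation would thus be an identity of Laurent polynomials in $\ell$ and $\ell'$. But the monomial $\ell^{j+\nu}\ell'^j$ occurs only in the term indexed by $(\nu,j)$.
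\end{proof}

\subsection{The mixed part}

Put $N=a+b+1$. We call a function pure if it has the form
\[
\sum_{k=0}^N\delta^{-k}\bigl(A_k(\tau)+B_k(\bar\tau)\bigr)
\]
with holomorphic $A_k$ and $B_k$. A mixed series is a function $\sum_{k=0}^N\delta^{-k}F_k(q,\bar q)$, where each $F_k$ is a power series divisible by $q\bar q$ and convergent for $|q|,|\bar q|<1$. The operator
\[
\mathfrak{D}\coloneqq\partial_\tau^{N+1}\partial_{\bar\tau}^{N+1}\delta^N
\]
annihilates the pure functions.

\begin{lem}\label{lem:D}
If $\mathfrak{D}$ annihilates a mixed series, then all its coefficients $F_k$ vanish.
\end{lem}

\begin{proof}
A function $\sum_k\delta^kF_k(q,\bar q)$ that is polynomial in $\delta$ determines its coefficients, because $\tau\mapsto\tau+n$ with $n\in\Z$ shifts $\delta$ and fixes $q$ and $\bar q$. On a term $P(\delta)q^M\bar q^{M'}$, the operators $\partial_\tau$ and $\partial_{\bar\tau}$ act on $P$ by $2\pi iM+\partial_\delta$ and $-2\pi iM'-\partial_\delta$. Both are injective on polynomials if $M,M'\geq1$.
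\end{proof}

We say that a mixed series $G$ is the mixed part of $F$ if $\mathfrak{D}F=\mathfrak{D}G$. It is unique by Lemma \ref{lem:D}. Formulas (\ref{eq:hsr}) and (\ref{eq:oneloop}) give the mixed parts of the functions (1)--(3) in Theorem \ref{thm:first}:
\begin{equation}\label{eq:mixedlist}
\begin{aligned}
e_{a,b}&\mapsto0,& e_Ie_J&\mapsto h_I\bar h_J+h_J\bar h_I,\\
\Theta_{a,b}&\mapsto-h_{2,0}\bar h_{a-2,b},&\Theta'_{a,b}&\mapsto-h_{a,b-2}\bar h_{0,2}.
\end{aligned}
\end{equation}
The mixed part of $e_Ie_J$ is nonzero. Indeed, $a,b\geq1$, so the two factors are neither both holomorphic nor both antiholomorphic.

\section{Reduction to a spanning set}\label{sec:span}

We write $\sym=\frac16\sum_{\gamma\in\fS_3}\gamma$, and $\varphi^{\rm alt}$ for the alternating part of $\varphi$.

\begin{lem}\label{lem:double}
Let $f\in R_a^2\otimes\bar R_b^2$ be a linear combination of convergent monomials, and let $\varphi K$ be its last component in Lemma \ref{lem:decomp}. Then $f-\varphi^{\rm alt}K$ is congruent modulo $\cN_{a,b}$ to a linear combination of convergent factorized monomials.
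\end{lem}

\begin{proof}
We have $f\equiv\sym f$ and $\sym(\varphi K)=\varphi^{\rm alt}K$. Up to permutation, $f_1$ is the only factorized monomial in $R_a^2\otimes\bar R_b^2$ that is not convergent. Hence
\[
\sym f=\varphi^{\rm alt}K+t\sym f_1+g,
\]
where $t\in\C$ and $g$ is a combination of convergent factorized monomials. Apply $\rho_1$. Since $\rho_1(\sym f_1)=1/3$, Lemma \ref{lem:conv} gives $t=0$.
\end{proof}

\begin{prop}\label{prop:span}
The space $\cX_{a,b}/\cN_{a,b}$ is spanned by one odd convergent factorized monomial, the even convergent factorized monomials up to permutation, the summands of $\Theta_{a,b}$ and $\Theta'_{a,b}$ (when defined), and the functions $\varphi K$ with $\varphi\in D^{\rm alt}_{a,b}$.
\end{prop}

\begin{proof}
Odd convergent factorized monomials exist because $a+b\geq6$, and they are all congruent by the definition of $\cN_{a,b}$.

Let $f$ be a convergent monomial. If $f\in R_a^2\otimes\bar R_b^2$, we use Lemma \ref{lem:double}. Otherwise one of its two factors is a single power. By symmetry we may assume that
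\[
f=p_1^{-a_1}p_2^{-a_2}p_3^{-a_3}\bar p_3^{-b},\qquad a_1+a_2\geq3.
\]
If $a_1a_2=0$, then $f$ is factorized. If $a_1a_2\neq0$ and $a_1+a_2=3$, then $f$ is a permutation of the summand of $\Theta_{a,b}$. In the remaining case, (\ref{eq:pf}) expresses $f$ through the monomials with exponents $(a_1-1,a_2,a_3+1)$ and $(a_1,a_2-1,a_3+1)$. They are convergent because $a_1+a_2\geq4$. We conclude by induction on $a_1+a_2$.
\end{proof}

\section{The mixed part of $Z_\varphi$}\label{sec:mixed}

Fourier expansions of two-loop modular graph functions were obtained in \cite{DK}. We need only the mixed part, and it has a simple generating function. Let $u,v\in\C^3$ satisfy $\sum u_i=\sum v_i=0$ and $u_i,v_i\notin\Z$, and put $d_i=u_i-v_i$.

\begin{lem}\label{lem:cot}
If $d_1d_2d_3\neq0$, then
\begin{equation}\label{eq:cot}
\begin{split}
\sum_{\substack{n\in\Z^3\\ n_1+n_2+n_3=0}}K(n+u,n+v)
&=\sum_{\gamma\in\fS_3}\sgn(\gamma)\frac{c(u_{\gamma1})c(v_{\gamma2})}{d_{\gamma1}d_{\gamma2}}\\
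&\quad+\frac{c(u_1)c(u_2)-c(v_1)c(v_2)}{d_2d_3}+\frac{c(v_2)c(v_3)-c(u_2)c(u_3)}{d_1d_2}.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
The sum of $\omega_{12}\bar\omega_{23}$ over the same points converges absolutely and locally uniformly. By continuity we may assume that $s=u_1+v_3\notin\Z$. For fixed $n_2$ we have
\[
\sum_{n_1}\frac1{(n_1+u_1)(n_3+v_3)}=\frac{c(u_1)+c(v_3)}{s-n_2}.
\]
Since $s+u_2=-d_3$ and $s+v_2=d_1$, partial fractions give
\[
\sum_{n_2}\frac1{(n_2+u_2)(n_2+v_2)(s-n_2)}=\frac{c(u_2)}{d_2d_3}+\frac{c(v_2)}{d_1d_2}-\frac{c(s)}{d_1d_3}.
\]
The addition formula for the cotangent reads $(c(u_1)+c(v_3))c(s)=c(u_1)c(v_3)-\pi^2$. Hence the sum of $\omega_{12}\bar\omega_{23}$ equals
\[
\bigl(c(u_1)+c(v_3)\bigr)\Bigl(\frac{c(u_2)}{d_2d_3}+\frac{c(v_2)}{d_1d_2}\Bigr)-\frac{c(u_1)c(v_3)-\pi^2}{d_1d_3}.
\]
Subtracting the same expression with the indices $1$ and $3$ exchanged gives (\ref{eq:cot}).
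\end{proof}

For $m\in\Z^3$ with $\sum m_i=0$, let $Z_{\varphi,m}$ be the part of the lattice sum $Z_\varphi$ in which $p_i\in m_i\tau+\Z$ for all $i$. Then $Z_\varphi=\sum_mZ_{\varphi,m}$ locally uniformly. If $\varphi$ is alternating, $Z_{\varphi,m}$ is invariant under permutations of $m$. From now on
\[
u_i=m_i\tau+x_i,\qquad v_i=m_i\bar\tau+z_i,\qquad d_i=m_i\delta+x_i-z_i.
\]

\begin{prop}\label{prop:mixed}
For $\varphi\in D^{\rm alt}_{a,b}$, the mixed part of $Z_\varphi$ is
\[
-6\,\bigl\langle\varphi,H(x_1,z_1)\bar H(x_2,z_2)\bigr\rangle=-6\sum_{I,J}\langle\varphi,g_{I,J}\rangle\,h_I\bar h_J.
\]
\end{prop}

\begin{proof}
Put
\[
G_m\coloneqq\sum_{\substack{\gamma\in\fS_3\\ m_{\gamma1}m_{\gamma2}\neq0}}\sgn(\gamma)\frac{c^\circ(u_{\gamma1})c^\circ(v_{\gamma2})}{d_{\gamma1}d_{\gamma2}}.
\]
We claim that $Z_{\varphi,m}-\langle\varphi,G_m\rangle$ is pure. There are three cases.

If $m=0$, then $G_m=0$ and $Z_{\varphi,m}$ is constant.

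If $m_1m_2m_3\neq0$, then $Z_{\varphi,m}$ is the pairing of $\varphi$ with (\ref{eq:cot}). Write each cotangent as the sum of $c^\circ$ and a constant. In every term outside $G_m$, the numerator depends on at most one of $\tau$ and $\bar\tau$. The Taylor coefficients of $1/d_i$ are multiples of negative powers of $\delta$, and the claim follows.

In the remaining case we may assume that $m_3=0$ and $m_1=-m_2\neq0$. Let $U(x,z)$ be the left-hand side of (\ref{eq:cot}) without the terms with $n_3=0$. It is holomorphic at $x=z=0$, and $Z_{\varphi,m}=\langle\varphi,U\rangle$. By partial fractions in $n_1$, the omitted terms add up to a linear combination of $c(u_1),c(u_2),c(v_1),c(v_2)$. The denominators are products of $x_3$, $z_3$, and at most two factors of the form $\pm m_1\delta+(\text{a linear form in }x,z)$. On the right-hand side of (\ref{eq:cot}), the factors $c(u_3)$, $c(v_3)$ and $d_3$ do not depend on $\tau$ or $\bar\tau$. It follows that the Taylor coefficients of
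\[
x_3z_3(x_3-z_3)\,(U-G_m)
\]
of degree at most $a+b-1$ are pure. Multiplication by $x_3z_3(x_3-z_3)$ is an injective linear map on polynomials in $(x,z)$. Hence the Taylor coefficients of $U-G_m$ of degree $a+b-4$ are pure as well, and the claim is proved.

We may apply $\mathfrak{D}$ to $\sum_mZ_{\varphi,m}$ term by term. The series $\sum_mG_m$ converges locally uniformly to
\[
-\sum_{\gamma\in\fS_3}\sgn(\gamma)H(\xi_{\gamma1})\bar H(\xi_{\gamma2}).
\]
Since $\varphi$ is alternating, the six terms have the same pairing with $\varphi$.
\end{proof}

\section{The case of vanishing mixed part}\label{sec:vanish}

Let ${\rm GL}_2(\Z)$ act on $\cP_{a,b}$ by the same substitution in $(x_1,x_2)$ and in $(z_1,z_2)$. It contains $\fS_3$ as a subgroup on which the determinant is the sign character. Put
\[
\Omega\coloneqq\partial_{x_1}\partial_{z_2}-\partial_{x_2}\partial_{z_1}.
\]
The next proof combines two finite symmetries into invariance under an infinite group. Arguments of this kind are standard for double zeta values; see \cite{GKZ} and \cite[Sections 3 and 5]{Hirose}.

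\begin{lem}\label{lem:kernel}
Suppose that $0\neq\varphi\in D^{\rm alt}_{a,b}$ annihilates $\cP^{\rm ev}_{a,b}$. Then $a=b$ is odd and $\varphi$ is a multiple of $\Omega^{a-2}$.
\end{lem}

\begin{proof}
The hypothesis says that $\epsilon:(\xi_1,\xi_2)\mapsto(-\xi_1,\xi_2)$ changes the sign of $\varphi$. The group generated by $\epsilon$ and $\fS_3$ is ${\rm GL}_2(\Z)$. Hence $\varphi$ transforms by the determinant under ${\rm GL}_2(\Z)$. In particular it is invariant under ${\rm SL}_2(\Z)$, and so under ${\rm SL}_2(\C)$ by Zariski density. The representation ${\rm Sym}^{a-2}\otimes{\rm Sym}^{b-2}$ has an invariant only if $a=b$, and then $\Omega^{a-2}$ spans the invariants. This operator transforms by $\det^{a-2}$, so $a$ is odd.
\end{proof}

\begin{prop}\label{prop:const}
Let $w\geq3$ be odd and $Z=Z_{\Omega^{w-2}}$. Then $Z$ and $e_{w,w}$ are linearly independent.
\end{prop}

\begin{proof}
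We take $\bar\tau$ to be the complex conjugate of $\tau$ and compute the constant Fourier mode $\int_0^1Z\,d({\rm Re}\,\tau)$, one $m$ at a time. Put $j=w-2$, which is odd. The term with $m=0$ is a constant.

Let $m_1m_2m_3\neq0$, and expand the cotangents in (\ref{eq:cot}) as before. The terms in which both cotangents are replaced by constants are functions of $x-z$, and $\Omega$ annihilates such functions. The terms containing only positive powers of $q$, or only positive powers of $\bar q$, have no constant mode. The remaining terms form $G_m$. Summed over all these $m$, they contribute $O(e^{-y})$ as $y\to\infty$.

Now let $m=(k,-k,0)$ with $k\geq1$. The sum over $n_1$ and the integral over ${\rm Re}\,\tau$ combine to an integral over the real line. We use $p_1$ and $p_3$ as coordinates, in which $\Omega=\partial_{p_3}\partial_{\bar p_1}-\partial_{p_1}\partial_{\bar p_3}$. For ${\rm Im}\,u>0>{\rm Im}\,v$, and for $s,\bar s$ close to a nonzero real number, put
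\[
Q\coloneqq\int_{-\infty}^\infty K\big|_{p_1=t+u,\ \bar p_1=t+v,\ p_3=s,\ \bar p_3=\bar s}\,dt.
\]
This depends on $u$ and $v$ only through $d=u-v$. Hence $\Omega$ acts on $Q$ as $-\partial_d(\partial_s+\partial_{\bar s})$, and we need $Q$ only for $\bar s=s$. In that case the integrand is
\[
\frac{-d}{s(t+u)(t+u+s)(t+v)(t+v+s)},
\]
and the residue theorem gives
\[
Q=\frac{4\pi i}{s(d^2-s^2)}=\frac{4\pi i}{d^2}\Bigl(\frac1s-\frac1{2(s+d)}-\frac1{2(s-d)}\Bigr).
\]
The constant mode of $Z_{\Omega^j,m}$ is therefore the value at $d=k\delta$ of
\[
(-\partial_d)^j\sum_{s\in\Z\setminus\{0\}}\partial_s^jQ
=-4\pi i\,(-\partial_d)^j\,\frac{2\,j!\,\zeta(j+1)+j!\,d^{-j-1}+c^{(j)}(d)}{d^2}.
\]
The term with $c^{(j)}$ is exponentially small. Sum over $k\geq1$ and over the six permutations of $m$. We find that the constant mode of $Z$ is
\begin{equation}\label{eq:constmode}
\kappa_0-48\pi i\,(w-2)!\,(w-1)!\,\zeta(w-1)\zeta(w)\,\delta^{-w}+\kappa_1\delta^{1-2w}+O(e^{-y})
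\end{equation}
with constants $\kappa_0$ and $\kappa_1$. By (\ref{eq:oneloop}), the function $e_{w,w}$ is nonzero and its constant mode has no term $\delta^{-w}$. This proves the proposition.
\end{proof}

\begin{example}\label{ex:zagier}
For $w=3$, differentiation gives
\[
\Omega K=\frac2{p_1p_2p_3\bar p_1\bar p_2\bar p_3}-\sum_{i\neq j}\frac1{p_i\bar p_i^2p_j^2\bar p_j},
\qquad\text{so}\qquad Z_\Omega=2C\begin{bmatrix}1&1&1\\1&1&1\end{bmatrix}-6e_{3,3}.
\]
The middle term of (\ref{eq:constmode}) is $2\zeta(3)(\pi/y)^3$. This agrees with Zagier's identity
\[
C\begin{bmatrix}1&1&1\\1&1&1\end{bmatrix}=e_{3,3}+\zeta(3)\Bigl(\frac{\pi}{y}\Bigr)^3,
\]
for which see \cite{DGV}.
\end{example}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:first}]
We have $S(\cN_{a,b})=0$. By (\ref{eq:factor}), the map $S$ sends the spanning set of Proposition \ref{prop:span} to the functions (1)--(4), except that $e_{a,b}$ is subtracted from each product. The exactness and the basis statement will therefore follow once we show that these functions are linearly independent. Suppose that
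\[
t_0\,e_{a,b}+\sum_{\{I,J\}}t_{I,J}\,e_Ie_J+t\,\Theta_{a,b}+t'\,\Theta'_{a,b}+Z_\varphi=0,\qquad\varphi\in D^{\rm alt}_{a,b}.
\]
Take mixed parts by (\ref{eq:mixedlist}) and Proposition \ref{prop:mixed}, and compare coefficients by Lemma \ref{lem:indep}.

The products $h_{2,0}\bar h_{a-2,b}$ and $h_{a,b-2}\bar h_{0,2}$ occur only in the mixed parts of $\Theta_{a,b}$ and $\Theta'_{a,b}$, respectively. Hence $t=t'=0$. If $I$ or $J$ has a zero entry, then $h_I\bar h_J$ and $h_J\bar h_I$ do not occur in the mixed part of $Z_\varphi$. At least one of them is nonzero, so $t_{I,J}=0$.

If all entries are positive, the contribution of the products to the coefficient of $h_I\bar h_J$ is symmetric in $(I,J)$. The contribution $-6\langle\varphi,g_{I,J}\rangle$ of $Z_\varphi$ is antisymmetric. Hence both vanish. Thus all $t_{I,J}$ are zero and $\varphi$ annihilates $\cP^{\rm ev}_{a,b}$. Lemma \ref{lem:kernel} and Proposition \ref{prop:const} now give $\varphi=0$. Finally $t_0=0$, since $e_{a,b}\neq0$ by (\ref{eq:oneloop}).

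To obtain (\ref{eq:z}), consider the $n$-th symmetric power of the two-dimensional representation of $\fS_3$. Its character takes the values $n+1$, $(1+(-1)^n)/2$ and $\bigl(\frac{n+1}{3}\bigr)$ on the elements of order $1$, $2$ and $3$. Formula (\ref{eq:z}) is the multiplicity of the sign character in the tensor product of the powers $n=a-2$ and $n=b-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:odd}]
The involution $\tau\mapsto-\bar\tau$ fixes $e_{w,w}$ and exchanges $\Theta_{w,w}$ and $\Theta'_{w,w}$.

The products in (2) are $e_{m+k,m-k}\,e_{w-m-k,w-m+k}$ with $2\leq m\leq w/2$ and $|k|\leq m$, and the involution replaces $k$ by $-k$. If $m=w/2$, the values $k$ and $-k$ give the same product. Hence the products contribute $2+3+\dots+\mu$ odd functions. Together with $\Theta_{w,w}-\Theta'_{w,w}$, this makes $\mu(\mu+1)/2$.

Exchanging $p$ and $\bar p$ changes the sign of $K$. Thus $Z_\varphi$ is odd exactly when $\varphi$ is symmetric under $x\leftrightarrow z$. The symmetric operators form the representation
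\[
{\rm Sym}^2({\rm Sym}^{w-2})=\bigoplus_{i\geq0}{\det}^{2i}\otimes{\rm Sym}^{2w-4-4i}.
\]
The alternating polynomials on the two-dimensional representation have the Hilbert series $T^3/((1-T^2)(1-T^3))$. So there are $\lfloor(s-1)/3\rfloor$ independent ones of degree $2s-2$. The sum of these numbers over $s=w-1,w-3,\dots$ with $s\geq1$ is the coefficient of $T^w$ in
\[
\frac{T^5}{(1-T)(1-T^2)(1-T^3)},
\]
which is $\lfloor((w-2)^2+6)/12\rfloor$. This proves the formula for $\dim\fA_w$.

It remains to identify $\fA'_w$. The summand of $C_{u,v;w}$ lies in $R_w^2\otimes\bar R_w^2$. By Lemma \ref{lem:double}, the function $C_{u,v;w}$ lies in the span of (1), (2) and (4).

Conversely, let $\varphi$ be alternating. Then $\varphi(\omega_{13}\bar\omega_{23})$ is a combination of the monomials $p_1^{-u}p_3^{u-w}\bar p_2^{-v}\bar p_3^{v-w}$ with $1\leq u,v\leq w-1$. By (\ref{eq:rho}), the coefficient of the one with $u=v=1$ is a multiple of $\langle\varphi,x_3^{w-2}z_3^{w-2}\rangle$. This is zero because $x_3^{w-2}z_3^{w-2}$ is fixed by a transposition. Hence $S(\varphi(\omega_{13}\bar\omega_{23}))$ is a combination of the $C_{u,v;w}$. The antisymmetric part of the tensor $\omega_{13}\bar\omega_{23}$ is $-K/2$. By Lemma \ref{lem:double}, this combination equals $-Z_\varphi/2$ modulo (1) and (2). Thus $\fA'_w$ is the odd part of the span of (2) and (4).
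\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
The coefficients $c_F(I,J)$ are well defined by Theorem \ref{thm:first}, (\ref{eq:mixedlist}), Proposition \ref{prop:mixed} and Lemma \ref{lem:indep}. Write $g\in\cP^{\rm ev}_{a,b}$ as $g^++g^-$, where $g^+$ is symmetric and $g^-$ is antisymmetric under $\xi_1\leftrightarrow\xi_2$. We evaluate $\lambda(g)$ on the basis of Theorem \ref{thm:first}.

It vanishes on (1), on (3), and on the products in which $I$ or $J$ has a zero entry. Its value on any other product $e_Ie_J$ is twice the coefficient of $g_{I,J}$ in $g^+$. The only pair with positive entries that does not occur in (2) is $\{(1,1),(a-1,b-1)\}$. Hence $\lambda(g)$ vanishes on all products if and only if $g^+\in\C g_0$.

Next, $\lambda(g)(Z_\varphi)=-6\langle\varphi,g^-\rangle$. This vanishes for all alternating $\varphi$ if and only if the alternating part of $g^-$ is zero, that is, $g^-\in W_{a,b}$. This proves the exactness.

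Finally, the Clebsch--Gordan decomposition gives
\[
\cP_{a,b}\simeq\bigoplus_{j=0}^{\min(a,b)-2}{\det}^j\otimes{\rm Sym}^{a+b-4-2j}.
\]
On the $j$-th summand, the conditions defining $W_{a,b}$ become the following conditions on a polynomial $P(X,Y)$ of degree $a+b-4-2j$:
\begin{gather*}
P(-X,Y)=(-1)^jP(X,Y),\qquad P(X,Y)+P(-Y,X)=0,\\
P(X,Y)+P(Y,-X-Y)+P(-X-Y,X)=0.
\end{gather*}
They define the even period polynomials if $j$ is even, and the odd period polynomials if $j$ is odd.
\end{proof}

\section{Remarks}\label{sec:remarks}

For $a=b=w$, the $j$-th summand of $W_{w,w}$ corresponds to modular forms of weight $2s$ with $s=w-1-j$. These are the weights of the cusp forms that account for the discrepancy found in \cite{DKS1,DKS2}. Theorem \ref{thm:second} also contains a relation for each Eisenstein series that occurs with even $j$. All of these relations concern two-loop sums, and we make no claim about them for graphs with more loops.

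Theorem \ref{thm:first} concerns one pair of weights at a time. Formula (\ref{eq:hsr}) and Example \ref{ex:zagier} are identities of a different kind, since they express an element of the basis through functions of lower weight, powers of $y$, and $G_2$. The theorem shows that no such evaluation produces an additional relation within $\cM_{a,b}$.

The assumption $a,b\geq1$ is necessary. For $b=0$ the sums are holomorphic modular forms, their mixed parts vanish, and there are further relations among products of Eisenstein series.

\begin{thebibliography}{99}

\bibitem{Brown} F. Brown, \emph{A class of non-holomorphic modular forms I}, Res. Math. Sci. 5 (2018).

\bibitem{CRR} S. Charlton, D. Radchenko and D. Rudenko, \emph{Multiple polylogarithms and the Steinberg module}, preprint (2025).

\bibitem{DG} E. D'Hoker and M. B. Green, \emph{Identities between modular graph forms}, J. Number Theory 189 (2018).

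\bibitem{DGGV} E. D'Hoker, M. B. Green, \"O. G\"urdo\u{g}an and P. Vanhove, \emph{Modular graph functions}, Commun. Number Theory Phys. 11 (2017).

\bibitem{DGV} E. D'Hoker, M. B. Green and P. Vanhove, \emph{On the modular structure of the genus-one Type II superstring low energy expansion}, J. High Energy Phys. 08 (2015), 041.

\bibitem{DK} E. D'Hoker and J. Kaidi, \emph{Modular graph functions and odd cuspidal functions. Fourier and Poincar\'e series}, arXiv:1902.04180.

\bibitem{DKS1} D. Dorigoni, A. Kleinschmidt and O. Schlotterer, \emph{Poincar\'e series for modular graph forms at depth two. I. Seeds and Laplace systems}, arXiv:2109.05017.

\bibitem{DKS2} D. Dorigoni, A. Kleinschmidt and O. Schlotterer, \emph{Poincar\'e series for modular graph forms at depth two. II. Iterated integrals of cusp forms}, arXiv:2109.05018.

\bibitem{GKZ} H. Gangl, M. Kaneko and D. Zagier, \emph{Double zeta values and modular forms}, in: Automorphic Forms and Zeta Functions, World Scientific, 2006, 71--106.

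\bibitem{Gerken} J. E. Gerken, \emph{Basis decompositions and a Mathematica package for modular graph forms}, J. Phys. A 54 (2021).

\bibitem{GKS} J. E. Gerken, A. Kleinschmidt and O. Schlotterer, \emph{Generating series of all modular graph forms from iterated Eisenstein integrals}, arXiv:2004.05156.

\bibitem{Hirose} M. Hirose, \emph{Modular phenomena for regularized double zeta values}, preprint (2020).

\bibitem{KZ} W. Kohnen and D. Zagier, \emph{Modular forms with rational periods}, in: Modular Forms (Durham, 1983), Ellis Horwood, 1984, 197--249.

\bibitem{Pollack} A. Pollack, \emph{Relations between derivations arising from modular forms}, undergraduate thesis, Duke University, 2009.

\end{thebibliography}

\end{document}
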